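\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title[Automatic numbers are not Liouville numbers]
{A short proof that automatic real numbers are not Liouville numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of the irrationality measure obtained by Adamczewski and Cassaigne for automatic real numbers, with a slightly better bound and without constructing any rational approximation. The same method proves in a few lines their solution of Shallit's conjecture: no Liouville number is automatic.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Since Turing \cite{Turing} and Hartmanis and Stearns \cite{HS}, real numbers have been ranked according to the resources needed to compute their digits. Among the simplest are the automatic numbers, whose expansion in some integer base is produced by a finite automaton. Such an expansion has strong arithmetic consequences. An automatic number is either rational or transcendental \cite{AB07,ABL}, and Shallit \cite{Shallit} conjectured that it is never a Liouville number. Adamczewski and Cassaigne \cite{AC} proved the conjecture by bounding explicitly the irrationality measure of every automatic number.

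Their proof constructs an infinite sequence of rational approximations. It estimates the errors from above and from below, controls the growth of the denominators, and then passes to an arbitrary fraction through the triangle inequality. Later work has aimed at larger classes of numbers. Adamczewski and Bugeaud \cite{AB11} treated expansions of sublinear complexity, with a bound in terms of their initial repetitions; for an automatic number, these repetitions must still be estimated separately. Bell, Bugeaud and Coons \cite{BBC} treated values of Mahler functions at the points $1/b$ by means of Pad\'e approximants, and Adamczewski and Faverjon \cite{AF} recently reached all algebraic points by elimination theory.

The purpose of this note is to prove the theorem of \cite{AC}, in its full quantitative form, with no auxiliary approximations at all. We look instead at the expansion of the fraction $p/q$ under consideration. There, any $\lceil\log_b q\rceil$ consecutive digits determine all the later ones, and a non-periodic automatic sequence cannot imitate this for long. That observation alone settles Shallit's conjecture. The explicit bound takes two applications of the pigeonhole principle.

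These two applications come from earlier work. The first, on blocks of digits, is used in \cite{AB07,ABL,AC}. The second is the idea behind \cite[Lemma 5.1]{AC}, whose four-part induction is replaced here by one Euclidean division. The property of $p/q$ is a classical feature of long division, familiar from the study of pseudorandom generators \cite{BBS}. A $2$-adic counterpart was applied to the Thue--Morse and related sequences by Chen, Chen, Obrovsky and Winterhof \cite{CCOW}. Our contribution is to show that this property can replace the whole approximation argument of \cite{AC}.

\medskip

The results are stated in Section \ref{res}, and the two standard facts we need about automatic sequences are recalled in Section \ref{auto}. Section \ref{proofs} contains the complete proofs. In Section \ref{tm} we recover the estimate of \cite{AC} for the Thue--Morse--Mahler numbers, and Section \ref{remarks} ends the note with two remarks on the bound.

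%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{res}

The irrationality measure $\mu(\xi)$ of a real number $\xi$ is the supremum of those $\tau$ such that infinitely many reduced fractions $p/q$ satisfy
$$\left\vert \xi-\frac pq\right\vert<\frac1{q^{\tau}}.$$
It equals $1$ when $\xi$ is rational and is at least $2$ otherwise. The Liouville numbers are those with $\mu(\xi)=+\infty$. The qualitative statement is \cite[Theorem 2.1]{AC}.

\begin{theo}[Adamczewski \& Cassaigne]\label{liouville}
No automatic real number is a Liouville number.
\end{theo}

The quantitative statement involves two parameters $d$ and $m$, defined in Section \ref{auto}.

\begin{theo}\label{main}
Let $k,b\geq2$ be integers and let ${\bf a}=(a_t)_{t\geq0}$ be a $k$-automatic sequence over $\{0,1,\ldots,b-1\}$, with an internal alphabet of $d$ letters and a $k$-kernel of $m$ elements. Set
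$$\xi:=\sum_{t=0}^{+\infty}\frac{a_t}{b^t}\qquad\mbox{and}\qquad M:=dk^{m+1}+1.$$
Then $\mu(\xi)\leq M$. More precisely, if $\xi$ is irrational, then
$$\left\vert\xi-\frac pq\right\vert>\frac1{(bq)^{M}}$$
for all integers $p$ and $q\geq1$.
\end{theo}

Since $M<dk(k^m+1)$, this contains the bound $\mu(\xi)\leq dk(k^m+1)$ of \cite[Theorem 2.2]{AC}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Automatic sequences, kernels and Cobham's theorem}\label{auto}

A sequence ${\bf a}=(a_t)_{t\geq0}$ is $k$-automatic if some finite automaton outputs $a_t$ after reading the base-$k$ digits of $t$; see \cite{AS}. A real number is automatic if it differs by an integer from a number $\xi$ as in Theorem \ref{main}. A morphism of words is $k$-uniform if it sends each letter to a word of length $k$, and a coding is a letter-to-letter map.

\begin{theo}[Cobham \cite{Cobham}]
A sequence ${\bf a}$ is $k$-automatic exactly when it can be written ${\bf a}=\varphi({\bf i})$, where $\varphi$ is a coding and ${\bf i}=(i_t)_{t\geq0}$ is a fixed point of a $k$-uniform morphism $\sigma$ over a finite alphabet ${\mathcal I}$.
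\end{theo}

We call ${\mathcal I}$ the internal alphabet and ${\bf i}$ the internal sequence, and we let $d$ be the cardinality of ${\mathcal I}$. Any such representation of ${\bf a}$ may be used below. For $K=k^e$ with $e\geq0$, the \emph{$K$-blocks} of ${\bf a}$ are the words
\begin{equation}\label{blocks}
a_{jK}a_{jK+1}\ldots a_{jK+K-1}=\varphi(\sigma^e(i_j)),\qquad j\geq0.
\end{equation}
The equality holds because ${\bf i}=\sigma^e({\bf i})$. In particular, there are at most $d$ distinct $K$-blocks.

The \emph{$k$-kernel} of ${\bf a}$ is the set of sequences $(a_{k^et+r})_{t\geq0}$ with $e\geq0$ and $0\leq r<k^e$. We let $m$ be its cardinality.

\begin{theo}[Eilenberg \cite{Eilenberg}]
The $k$-automatic sequences over a finite alphabet are those with a finite $k$-kernel.
\end{theo}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}\label{proofs}

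Expansions are the usual ones in base $b$, which do not end with infinitely many consecutive digits $b-1$. Fractions need not be reduced. The following lemma is all the arithmetic we use.

\begin{lem}\label{digits}
Let $x=0.a_0a_1\ldots$ be irrational and let $p/q=0.c_0c_1\ldots$ satisfy $0\leq p/q<x$.
\begin{itemize}
\item[\rm (i)] If $a_t\neq c_t$ for some $t<N$, then $p/q<0.a_0\ldots a_{N-1}<x$, and
$$x-\frac pq>\frac1{qb^N}.$$
\item[\rm (ii)] If $b^K\geq q$ and the same word of length $K$ occurs at positions $u$ and $v$ of ${\bf c}=(c_t)_{t\geq0}$, then $c_{u+t}=c_{v+t}$ for all $t\geq0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The integers $\lfloor b^Np/q\rfloor\leq\lfloor b^Nx\rfloor$ have different digits, so that $p/q<\lfloor b^Nx\rfloor/b^N<x$. Two distinct fractions with denominators $q$ and $b^N$ differ by at least $1/(qb^N)$.

(ii) The numbers $0.c_uc_{u+1}\ldots$ and $0.c_vc_{v+1}\ldots$ are the fractional parts of $b^up/q$ and $b^vp/q$, hence are multiples of $1/q$. They differ by less than $b^{-K}\leq1/q$, so they are equal.
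\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\xi$ is irrational. Set $x:=\xi/b=0.a_0a_1\ldots$ It is enough to show that
\begin{equation}\label{goal}
\left\vert x-\frac pq\right\vert>\frac1{q^M}\qquad\mbox{for all $p$ and all $q\geq b$},
\end{equation}
since the theorem follows on replacing $q$ by $bq$.

Changing each $a_t$ into $b-1-a_t$ turns $x$ into $1-x$ and preserves ${\bf i}$, $d$ and $m$. We may thus assume that $p/q<x$, and also that $p\geq0$, as (\ref{goal}) is otherwise clear. Write $p/q=0.c_0c_1\ldots$ and let $n$ be the least index with $a_n\neq c_n$. Let $K$ be the least power of $k$ with $b^K\geq q$, so that $b^K<q^k$, and set $h:=dK$. We claim that
$$n<hk^m.$$
By Lemma \ref{digits} (i), this gives $x-p/q>q^{-1}(b^K)^{-dk^m}>q^{-M}$, as required. Suppose then that $n\geq hk^m$.

\medskip

As $n\geq2h\geq(d+1)K$, the first $d+1$ $K$-blocks of ${\bf a}$ form a prefix of ${\bf c}$. By (\ref{blocks}), two of them are equal; say they begin at positions $u<v\leq h$. Set $s:=v-u$, so that $1\leq s\leq h$. Lemma \ref{digits} (ii) shows that
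\begin{equation}\label{period}
(c_t)_{t\geq h-s}\ \mbox{ is periodic with period } s.
\end{equation}

For $0\leq e\leq m$, write $n=k^en_e+r_e$ with $0\leq r_e<k^e$. Then $n_0>n_1>\cdots>n_m\geq h$. Let ${\bf w}^{(e)}$ be the element of the $k$-kernel defined by $w^{(e)}_t:=a_{k^et+r_e}$. For $t\geq h$, it follows from (\ref{period}) that ${\bf c}$ takes the same value at the two indices
$$k^et+r_e\qquad\mbox{and}\qquad k^e(t-s)+r_e.$$
If $h\leq t<n_e$, both indices are less than $n$, and so $w^{(e)}_t=w^{(e)}_{t-s}$. If $t=n_e$, the first is $n$ and the second is less than $n$, and so $w^{(e)}_t=a_n\neq c_n=w^{(e)}_{t-s}$. Therefore
\begin{equation}\label{first}
n_e=\min\left\{t\geq h\ :\ w^{(e)}_t\neq w^{(e)}_{t-s}\right\}.
\end{equation}
Since the $n_e$ are distinct, so are ${\bf w}^{(0)},\ldots,{\bf w}^{(m)}$. This is impossible in a kernel of $m$ elements, and the claim is proved.
\end{proof}

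Theorem \ref{liouville} follows at once. It also has a direct proof, in which the last two paragraphs, and with them the kernel, are not needed.

\begin{proof}[Direct proof of Theorem \ref{liouville}]
Choose $R$ such that every two-letter word occurring in ${\bf i}$ occurs in its prefix of length $R$. Take $x$, $p/q$, $n$ and $K$ as above, and suppose that $n\geq RK$. By (\ref{blocks}), every pair of consecutive $K$-blocks of ${\bf a}$ then occurs in ${\bf c}$. By Lemma \ref{digits} (ii), each $K$-block of ${\bf a}$ thus determines the next one. So ${\bf a}$ is eventually periodic, although $x$ is irrational. Hence $n<RK$, and Lemma \ref{digits} (i) gives $x-p/q>q^{-kR-1}$. Consequently $\mu(\xi)\leq kR+1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A classical example: the Thue--Morse--Mahler numbers}\label{tm}

For a given sequence, it suffices to locate one word of length $K$ followed by two different letters. Let ${\bf a}=011010\ldots$ be the Thue--Morse sequence, fixed by the morphism $\sigma:0\mapsto01,\ 1\mapsto10$, and let $\xi_b:=\sum_{t\geq0}a_tb^{-t}$. Using the same prefix as \cite{AC}, we recover Theorem 6.1 of that paper.

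\begin{theo}[Adamczewski \& Cassaigne]
The inequality $\mu(\xi_b)\leq5$ holds in every base $b\geq2$.
\end{theo}

\begin{proof}
Take $x$, $p/q$ and $K$ as in Section \ref{proofs}, with $q>b$, so that $K=2^{e+1}$ for some $e\geq0$. The Thue--Morse sequence begins with $\sigma^e(011010)$. Hence the word $\sigma^e(01)$, of length $K$, occurs at positions $0$ and $3K/2$, followed by different letters. Moreover, the sequence is a concatenation of words $01$ and $10$, so no three consecutive digits are equal. Both properties survive the change of $a_t$ into $b-1-a_t$, and we may again assume that $0\leq p/q<x$.

By Lemma \ref{digits} (ii), ${\bf a}$ and ${\bf c}$ differ within their first $N:=5K/2+1$ digits. One of $a_N,a_{N+1},a_{N+2}$ is non-zero, so Lemma \ref{digits} (i) and $b^K<q^2$ give
\[
x-\frac pq>x-0.a_0\ldots a_{N-1}\geq\frac1{b^{N+3}}>\frac1{b^4q^5}.\qedhere
\]
\end{proof}

Sharper results are known by other means: Adamczewski and Rivoal \cite{AR} obtained the bound $4$, and Bugeaud \cite{Bugeaud} proved that $\mu(\xi_b)=2$.

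%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A refinement and a concluding remark}\label{remarks}

The kernel can be much larger than the internal alphabet. In that case it is better to read (\ref{first}) as a statement of linear independence, as is done with orders of vanishing in \cite[Section 3]{BBC}.

\begin{theo}
Under the assumptions of Theorem \ref{main}, we also have $\mu(\xi)\leq dk^d+1$.
\end{theo}

\begin{proof}
We may assume that $\xi$ is irrational, so that $d\geq2$. With the notation of Section \ref{proofs}, it is enough to show that $n<hk^{d-1}$. If this fails, the proof of Theorem \ref{main} gives (\ref{first}) for $0\leq e\leq d-1$, with distinct $n_e$. The images of ${\bf w}^{(0)},\ldots,{\bf w}^{(d-1)}$ under the linear map
$$\Delta:{\bf w}\longmapsto(w_t-w_{t-s})_{t\geq h}$$
have their first non-zero terms at distinct places, so they are linearly independent. But by (\ref{blocks}), the $k$-kernel lies in the space $E$ of sequences $(f(i_t))_{t\geq0}$ with $f:{\mathcal I}\to{\mathbb Q}$. This space has dimension at most $d$ and contains the constant sequences, on which $\Delta$ vanishes. Hence $\dim\Delta(E)\leq d-1$, a contradiction.
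\end{proof}

Finally, the exponential dependence on $m$ in Theorem \ref{main} reflects an actual phenomenon. Let $\ell\geq1$ and let ${\bf a}$ be the characteristic sequence of the powers of $k^{\ell}$. The sequence $(a_{k^et})_{t\geq0}$ depends only on $e$ modulo $\ell$, while $a_{k^et+r}=0$ whenever $0<r<k^e$ and $t\geq1$. Thus $m\leq\ell+2$. The partial sums of $\xi=\sum_{j\geq0}b^{-k^{\ell j}}$ show that $\mu(\xi)\geq k^{\ell}\geq k^{m-2}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
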